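# Which KP tau functions are limits of block Toeplitz determinants?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cafasso proved that Gelfand–Dickey tau functions of the Segal–Wilson class are limits of block Toeplitz determinants with symbol $e^{-\xi(t,X(\lambda))}\gamma(\lambda)$, for a particular matrix $X$. We determine how far this extends. Every Segal–Wilson tau function of every rational reduction $\mathcal L^n=Q^{-1}P$ of KP, normalized by $\tau(0)=1$, is such a limit, with blocks of size $\operatorname{ord}P$. Conversely, if such a limit is a KP tau function, for any matrix polynomial $X$ of any size, then it belongs to a rational reduction in a suitable local parameter. We also prove sharp forms and converses of Cafasso's results on finite determinants, and weaken the invariance hypothesis of the Cafasso–Wu theorem to finite defect.

## 1. Introduction

### 1.1 Setting

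Put $\xi(t,z)=\sum_{j\ge1}t_jz^j$. Let $\mathcal G_k$ be the group of $k\times k$ matrix germs $\gamma(\lambda)$ holomorphic at $\infty$ with $\gamma(\infty)=I$. For $J=\sum J_j\lambda^j$ write $T_N(J)=(J_{i-j})_{0\le i,j<N}$. Given a $k\times k$ matrix polynomial $X(\lambda)$ and $\gamma\in\mathcal G_k$, set

$$
\tau_N^{X,\gamma}(t)=e^{N\operatorname{tr}\xi(t,X(0))}\det T_N\big(e^{-\xi(t,X)}\gamma\big),\qquad 
\tau^{X,\gamma}=\lim_{N\to\infty}\tau_N^{X,\gamma}.
$$

The limit is the Szegő–Widom constant of the symbol [W]. We identify these functions with their Taylor series in $\mathbb C[[t]]$.

Let $V=\mathbb C((z^{-1}))=\mathbb C[z]\oplus V_-$, where $V_-=z^{-1}\mathbb C[[z^{-1}]]$. KP tau functions with $\tau(0)=1$ correspond bijectively to graphs $W\subset V$ of linear maps $A:\mathbb C[z]\to V_-$. We call such a graph a *point*, and write $\tau_W$ for its tau function and $\mathcal L$ for its Lax operator. We call $W$ and $\tau_W$ *analytic* if

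$$A(z,w)=\sum_{j\ge0}(Az^j)(z)\,w^{-j-1}$$

converges near $(\infty,\infty)$. Equivalently, $A$ is bounded in $L^2(|z|=\sigma)$ for large $\sigma$. These are exactly the points that come from the big cell of the Segal–Wilson Grassmannian on some circle.

Let $\mathbb F$ be the fraction field of $\mathbb C[[t]]$, and let $f\in V$ have a pole of order $n\ge1$ at $\infty$. We write $\tau_W\in\mathrm{KP}(f;m)$ if

$$f(\mathcal L)=Q^{-1}P,\qquad P,Q\in\mathbb F[\partial_{t_1}],\quad \operatorname{ord}Q\le m.$$

By the Ore property, right fractions define the same class. The classes $\mathrm{cKP}_{n,m}=\mathrm{KP}(z^n;m)$ are the *rational reductions* of KP [K]. The class $\mathrm{cKP}_{n,0}$ is the $n$-th Gelfand–Dickey hierarchy. Put

$$d_f(W)=\dim\,(W+fW)/W .$$

### 1.2 Previous results

Let $\Lambda_n=\sum_{i<n}e_{i+1}e_i^T+\lambda e_1e_n^T$. The main theorem of Cafasso [C] says that, for $X=\Lambda_n$:

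1. each $\tau_N^{X,\gamma}$ is a KP tau function;
2. it lies in $\mathrm{cKP}_{1,nN}\cap\mathrm{cKP}_{n,n}$;
3. the limit is the Gelfand–Dickey tau function of the $z^n$-invariant point defined by $\gamma$.

His times have the opposite sign, which does not affect these classes.

Cafasso and Wu [CW, Theorem 3.4] extended item 3 to arbitrary abelian groups of positive loops acting on a *shift-invariant* subspace of $L^2(S^1,\mathbb C^n)$. This covers the Drinfeld–Sokolov hierarchies and their generalizations. They make no statement about finite $N$. Isomonodromic tau functions were identified with Widom constants in [CGL].

Helminck and van de Leur [HL] characterized rational reductions by the condition $d_{z^n}(W)\le m$. Their matrix Lax formulations are known [AFGZ, FM], and recent constructions of their tau functions include [FYZ, FCW]. Gekhtman and Kasman [GK] characterized, by a rank-one condition, the operators that generate KP tau functions from every point of a Grassmannian.

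### 1.3 New results

**Theorem A (exact range).** Let $X=X_0+\lambda uv^T$, where $X_0$ is a constant $k\times k$ matrix and $u,v\in\mathbb C^k$. Assume that $v^T(z-X_0)^{-1}u\not\equiv0$. Let $f$ be its reciprocal, and let $n$ be the order of the pole of $f$ at $\infty$. Then

$$\{\tau^{X,\gamma}:\gamma\in\mathcal G_k\}=\{\text{analytic tau functions in }\mathrm{KP}(f;k-n)\}.$$

In particular:

- For $X=\Lambda_n\oplus0_m$, the limits are exactly the analytic tau functions in $\mathrm{cKP}_{n,m}$. For fixed $n$, the least block size of such a symbol representing $\tau_W$ is $n+d_{z^n}(W)$.
- Every analytic tau function in $\mathrm{KP}(f;m)$ with $f$ rational is a limit $\tau^{X,\gamma}$.

The case $X=\Lambda_n$ is Cafasso's item 3. The next theorem is the converse. It concerns a single symbol and imposes no condition on the matrix polynomial $X$.

**Theorem B (rigidity).** Let $X$ be any $k\times k$ matrix polynomial and let $\gamma\in\mathcal G_k$. If $\tau^{X,\gamma}$ is a KP tau function, then it is analytic and lies in $\mathrm{KP}(f;m)$ for some $m<\infty$ and some $f\in V$ that is algebraic over $\mathbb C(z)$ and has a pole at $\infty$.

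A *local parameter* is a convergent series $\zeta=cz+c_0+c_1z^{-1}+\cdots$ with $c\neq0$. Since $V=\mathbb C((\zeta^{-1}))$ and $V_-$ is unchanged, each point $W$ has a tau function $\tau_W^\zeta$ in the parameter $\zeta$.

**Corollary.** For an analytic point $W$, the following are equivalent:

1. in some local parameter, the tau function of $W$ is a limit $\tau^{X,\gamma}$;
2. in some local parameter, it belongs to some $\mathrm{cKP}_{n,m}$.

Both fail if the coefficients of $A(z,w)$ are algebraically independent over $\mathbb Q$.

For the finite determinants, fix $n$. Let $U_N=U_N(W)$ be the space of elements of $W$ of degree less than $nN$, and put

$$
\delta_N(W)=\dim\frac{U_N+z^nU_{N-1}}{U_N},\qquad 
\kappa_N(W)=\dim\big((U_N+z^nU_N)\cap z^{nN}\mathbb C[z]\big).
$$

**Theorem C (finite determinants).**

(a) The functions $\tau_N^{X,\gamma}$ are KP tau functions for all $N$ and $\gamma$ if and only if $X$ has the form $X_0+\lambda uv^T$.

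(b) Let $X=\Lambda_n\oplus0_m$, $\tau^{X,\gamma}=\tau_W$ and $d=d_{z^n}(W)\le m$. Then
$$\tau_N^{X,\gamma}\in\mathrm{cKP}_{1,nN}\cap\mathrm{cKP}_{n,n+d}.$$
The least $r$ with $\tau_N^{X,\gamma}\in\mathrm{cKP}_{n,r}$ is $n+\delta_N(W)-\kappa_N(W)$. It equals $n+d$ for all large $N$ if $\dim(W\cap\mathbb C[z])<\infty$. The value $n+m$ is attained for every $n$ and $m$.

(c) For this $X$, an analytic $\tau_{W'}$ equals $\tau_N^{X,\gamma}$ for some $\gamma$ if and only if $z^{nN}\mathbb C[z]\subset W'$ and $\delta_N(W')\le m$.

Theorem D in §6 is the corresponding extension of the Cafasso–Wu theorem.

The inclusion "$\subset$" in Theorem A for $\Lambda_n\oplus0_m$ is what [AFGZ, FM, CW] lead one to expect. The "if" part of C(a) is an application of the argument of [GK]. To my knowledge, the exact range in Theorem A, Theorem B with its Corollary, and the extensions and converses in Theorems C and D are new. I do not know whether $f$ in Theorem B can always be chosen rational. This is why the Corollary allows a change of local parameter.

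## 2. Preliminaries

### 2.1 The KP kernel

We use the following standard facts [SW, HB]. Write $[z^{-1}]=(z^{-j}/j)_{j\ge1}$ and $\tau=\tau_W$.

The Baker function $\Psi=e^{\xi(t,z)}\tau(t-[z^{-1}])/\tau(t)$ satisfies $\mathcal L\Psi=z\Psi$. Its Taylor coefficients in $t$ lie in $W$, and those of its restriction to the $t_1$-axis span $W$.

The Cauchy–Baker–Akhiezer kernel

$$E(z,w)=\frac{\tau(t+[w^{-1}]-[z^{-1}])}{(w-z)\,\tau(t)}$$

takes at $t=0$ the value

$$E_W(z,w)=\frac1{w-z}+A(z,w).\tag{1}$$

In particular, $E_W$ determines $W$. The Fay identity is

$$\det\big[E(z_i,w_j)\big]_{i,j=1}^2=\det\Big[\frac1{w_j-z_i}\Big]_{i,j=1}^2\frac{\tau\big(t+\sum_i([w_i^{-1}]-[z_i^{-1}])\big)}{\tau(t)}.$$

Set $(z_1,w_1,z_2)=(z,w,y)$, multiply by $w_2-y$, and differentiate in $w_2$ at $w_2=y$. With $\nabla_y=\sum_{j\ge1}y^{-j-1}\partial_{t_j}$, this gives

$$\nabla_yE(z,w)=E(z,y)E(y,w)-\Big(\frac1{y-z}-\frac1{y-w}\Big)E(z,w).\tag{2}$$

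The *rank* of a series in $z,w$ is the rank of its coefficient matrix. Equivalently, it is the least number of products $\phi(z)\psi(w)$ whose sum is the series. For matrix kernels, $\phi$ is a column and $\psi$ is a row.

The second assertion below is due to [HL] for $f=z^n$. The first is a form of the displacement rank of [KKM].

**Lemma 1.** Let $f\in V$ have a pole of order $n\geq1$. Then

$$\operatorname{rank}\,(f(w)-f(z))E_W(z,w)=n+d_f(W).$$

Moreover, $\tau_W\in\mathrm{KP}(f;m)$ if and only if $d_f(W)\le m$.

*Proof.* Let $\Pi$ be the projection of $V$ onto $W$ along $V_-$. Expanding (1) in $w^{-1}$ gives $\Pi h=\operatorname{res}_wE_W(z,w)h(w)$, where $\operatorname{res}_w$ is the coefficient of $w^{-1}$. Hence $(f(w)-f(z))E_W$ is the kernel of

$$[\Pi,f]=\Pi f(1-\Pi)-(1-\Pi)f\Pi .$$

The two terms are the off-diagonal blocks for $V=W\oplus V_-$, so their ranks add. These ranks are $\dim(fV_-/V_-)=n$ and $d_f(W)$.

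Next, a pseudodifferential operator $S$ over $\mathbb C[[t]]$ is differential if and only if $S\Psi\in W[[t]]$. Indeed, $S_+\Psi\in W[[t]]$ always holds. If $S_-\ne0$, then $S_-\Psi=e^{\xi}h$ with $0\ne h\in V_-[[t]]$. A nonzero Taylor coefficient of $S_-\Psi$ of lowest degree then lies in $V_-$, hence not in $W$.

For a linear functional $\varphi$ on $(W+fW)/W$, put $q_\varphi=\varphi(f\Psi)\in\mathbb C[[t]]$. For a differential operator $Q$, clearing denominators shows that $Qf(\mathcal L)$ is differential exactly when $Qq_\varphi=0$ for all $\varphi$.

Linearly independent functionals give functions $q_\varphi$ that are linearly independent on the $t_1$-axis, so their Wronskian is nonzero. A nonzero $Q$ annihilating all $q_\varphi$ therefore has order at least $d=d_f(W)$. If $d<\infty$, a basis of functionals gives the operator $\operatorname{Wr}(q_{\varphi_1},\dots,q_{\varphi_d},\cdot)$, which attains this order. ∎

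### 2.2 Toeplitz determinants as Fredholm determinants

Let $H=L^2(|\lambda|=\rho;\mathbb C^k)=H_+\oplus H_-$ be the Hardy decomposition, with projections $p_\pm$. Let $p_N$ project $H_+$ onto the polynomials of degree less than $N$. For a multiplication operator $g$, write $g_{+-}=p_+g|_{H_-}$, and similarly for its other blocks.

For $g$ holomorphic and invertible on $|\lambda|\le\rho$, and for bounded $B:H_+\to H_-$, define

$$\Theta(g,B)=\det\big(1+g_{++}^{-1}g_{+-}B\big).$$

This is well defined because $g_{+-}$ is trace class. In the scalar case, the Segal–Wilson formula reads $\tau_W(t)=\Theta(e^{-\xi(t,z)},A)$.

Write $B(\lambda,\mu)$ for the result of applying $B$ to the columns of $(\mu-\lambda)^{-1}I$, where $|\mu|>\rho$.

Given $\gamma\in\mathcal G_k$, choose $\rho$ so that $\gamma^{\pm1}$ are holomorphic on $|\lambda|\ge\rho$. Put $\Gamma=p_-\gamma p_+\gamma^{-1}|_{H_+}$. Its graph is $\gamma H_+$. Since $p_+\big(\gamma(\lambda)^{\pm1}/(\mu-\lambda)\big)=\gamma(\mu)^{\pm1}/(\mu-\lambda)$, we have

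$$\Gamma(\lambda,\mu)=\frac{\gamma(\lambda)\gamma(\mu)^{-1}-I}{\mu-\lambda}.\tag{3}$$

This kernel and the limit formula below are known [CW, CGL].

**Lemma 2.** We have $\det T_N(g\gamma)=\det g(0)^N\,\Theta(g,\Gamma p_N)$, and $\Theta(g,\Gamma p_N)\to\Theta(g,\Gamma)$. In particular,

$$\tau_N^{X,\gamma}=\Theta(e^{-\xi(t,X)},\Gamma p_N),\qquad \tau^{X,\gamma}=\Theta(e^{-\xi(t,X)},\Gamma).$$

*Proof.* Since $\gamma_{-+}=\Gamma\gamma_{++}$,

$$(g\gamma)_{++}=g_{++}\big(1+g_{++}^{-1}g_{+-}\Gamma\big)\gamma_{++}.\tag{4}$$

The left factor is block lower triangular with diagonal $g(0)$. The right factor is block upper triangular with diagonal $I$. Compressing by $p_N$ gives the first formula. The limit follows from trace-norm convergence. ∎

Thus $\tau^{X,\gamma}$ is holomorphic on the Banach space $\{\sum|t_j|\sigma^j<\infty\}$ for large $\sigma$. For large $z,w$, formal shifts by $[w^{-1}]-[z^{-1}]$ therefore agree with actual evaluation.

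## 3. Proof of Theorem A

For $X=X_0+\lambda uv^T$ and $f$ as in Theorem A, put

$$\ell(z)=f(z)\,v^T(z-X_0)^{-1},\qquad r(w)=f(w)\,(w-X_0)^{-1}u.$$

The resolvent identity gives

$$\ell(z)r(w)=\frac{f(w)-f(z)}{w-z}.\tag{5}$$

The intertwining argument in the next lemma is that of [GK].

**Lemma 3.** Let $X=X_0+\lambda uv^T$ and let $B:H_+\to H_-$ be bounded. Then $\Theta(e^{-\xi(t,X)},B)=\tau_W(t)$ for an analytic point $W$. If $v^T(z-X_0)^{-1}u\not\equiv0$, then

$$A(z,w)=\ell(z)\,B\big(f(z),f(w)\big)\,r(w).\tag{6}$$

*Proof.* We have $X_{+-}h=u\,\nu(h)$, where $\nu(h)=v^Th_{-1}$ and $h_{-1}$ is the coefficient of $\lambda^{-1}$. Take the scalar Hardy spaces on a circle $|z|=\sigma>\|X\|$, and define the bounded maps

$$\pi_+\phi=\phi(X_{++})u,\qquad (\pi_-h)(z)=\nu\big((z-X_{--})^{-1}h\big).$$

Since $(X^j)_{+-}=\sum_{i<j}X_{++}^iX_{+-}X_{--}^{j-1-i}$, every entire scalar function $\varphi$ satisfies

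$$\varphi(X)_{+-}=\pi_+\varphi_{+-}\pi_-,\qquad \varphi(X)_{++}\pi_+=\pi_+\varphi_{++}.$$

Take $\varphi=e^{-\xi(t,z)}$. Cyclicity of the determinant gives $\Theta(\varphi(X),B)=\Theta(\varphi,A)$ with

$$A=\pi_-B\pi_+.\tag{7}$$

This proves the first assertion.

For large $z,w$, the rank-one resolvent formula gives

$$(w-X(\lambda))^{-1}u=\frac{r(w)}{f(w)-\lambda},\qquad v^T(z-X(\lambda))^{-1}=\frac{\ell(z)}{f(z)-\lambda}.$$

The first expression is the image of $(w-z)^{-1}$ under $\pi_+$. The second gives $(\pi_-h)(z)=\ell(z)h(f(z))$ by Cauchy's formula. Together they prove (6). ∎

Taking $B=\Gamma$ and using (1), (3) and (5), we obtain $\tau^{X,\gamma}=\tau_W$ with

$$(f(w)-f(z))E_W(z,w)=\ell(z)\,\gamma(f(z))\,\gamma(f(w))^{-1}r(w).\tag{8}$$

This kernel has rank at most $k$. Lemma 1 gives $\tau^{X,\gamma}\in\mathrm{KP}(f;k-n)$.

The reverse inclusion needs a completion lemma.

**Lemma 4.** Let $\Omega$ be an open disc about $\infty$. Let $F,G$ be holomorphic matrices on $\Omega$, of sizes $n\times k$ and $k\times n$, with $FG=I_n$. Then there is a holomorphic $h:\Omega\to GL_k$ with

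$$F=(I_n\ \ 0)\,h,\qquad G=h^{-1}(I_n\ \ 0)^T.$$

*Proof.* The kernel of $F$ is a holomorphic vector bundle on a disc, so it has a holomorphic frame $G'$. At each point, $\mathbb C^k=\operatorname{im}G\oplus\ker F$. Hence $(G\ \ G')$ is invertible, and $F(G\ \ G')=(I_n\ \ 0)$. Take $h=(G\ \ G')^{-1}$. ∎

Let $W$ be analytic with $d_f(W)\le k-n$. Put $\zeta=f^{1/n}$ and

$$e(z)=(1,\zeta(z),\dots,\zeta(z)^{n-1}),\qquad e^\vee(w)=\zeta'(w)\,(\zeta(w)^{n-1},\dots,1)^T.$$

The convergent kernel

$$(f(w)-f(z))E_W=\frac{f(w)-f(z)}{w-z}\,\tau_W([w^{-1}]-[z^{-1}])$$

has a pole of order at most $n-1$ at $\infty$ in each variable. The function $\zeta'$ is holomorphic and nonzero at $\infty$. Sorting the powers of $\zeta(z)$ and $\zeta(w)$ modulo $n$, we can write uniquely

$$(f(w)-f(z))E_W=e(z)\,K\big(f(z),f(w)\big)\,e^\vee(w),\tag{9}$$

where $K$ is an $n\times n$ matrix holomorphic near $(\infty,\infty)$. This operation preserves rank. By Lemma 1, $K(\lambda,\mu)=F(\lambda)G(\mu)$ with holomorphic factors of sizes $n\times k$ and $k\times n$.

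We claim that $K(\lambda,\lambda)=I_n$. Let $z,w$ range over the $n$ large solutions of $f=\lambda$. The left side of (9) equals $0$ for $z\ne w$ and $f'(w)$ for $z=w$. The product $e(z)e^\vee(w)$ has the same values. The claim follows from the invertibility of Vandermonde matrices. Thus $FG=I_n$.

The vectors $\ell$ and $r$ also have poles of order at most $n-1$. Write

$$\ell(z)=e(z)F_0(f(z)),\qquad r(w)=G_0(f(w))e^\vee(w),$$

with $F_0,G_0$ holomorphic at $\infty$. By (5) and the same argument, $F_0G_0=I_n$.

Lemma 4 gives $h$ for $(F,G)$ and $h_0$ for $(F_0,G_0)$. Set $\gamma=h_0^{-1}hC$, with the constant matrix $C$ chosen so that $\gamma(\infty)=I$. Then

$$F_0(\lambda)\gamma(\lambda)\gamma(\mu)^{-1}G_0(\mu)=F(\lambda)G(\mu).$$

The right sides of (8) and (9) therefore agree, so $\tau^{X,\gamma}=\tau_W$.

Finally, $\Lambda_n\oplus0_m$ has $f=z^n$. For any rational $f$ with a pole at $\infty$, a companion matrix padded with zeros realizes $1/f$ as $v^T(z-X_0)^{-1}u$ in every size $k\ge\deg f$. This gives the two particular cases. ∎

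## 4. Proof of Theorem B

We first show that every Szegő–Widom limit has a finite-rank property. We then show that, for a KP tau function, this property forces a rational reduction.

### 4.1 A property of all limits

**Proposition 5.** For every matrix polynomial $X$ there are $0\ne R\in\mathbb C[z,w]$ and $M<\infty$ such that, for all $\gamma$, the series

$$R(z,w)\,\frac{\tau^{X,\gamma}(t+[w^{-1}]-[z^{-1}])}{\tau^{X,\gamma}(t)}\tag{10}$$

has rank at most $M$ over $\mathbb F$.

*Proof.* In this proof, "bounded" degree, rank or number means bounded in terms of $X$ alone.

*The case $t=0$.* The shift $[w^{-1}]-[z^{-1}]$ corresponds to $g=(1-X/w)(1-X/z)^{-1}$. Block multiplication gives

$$g_{++}^{-1}g_{+-}=(w-z)(w-X_{++})^{-1}X_{+-}(z-X_{--})^{-1}.$$

Since $X$ is polynomial, there are polynomial vectors $u_i,v_i$, $1\le i\le b$, with

$$X_{+-}h=\sum_i u_i\oint v_i(\lambda)^Th(\lambda)\,\frac{d\lambda}{2\pi \mathrm i}.$$

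By Lemma 2,

$$\tau^{X,\gamma}([w^{-1}]-[z^{-1}])=\det\big(\delta_{ij}+(w-z)Y_{ij}\big)_{i,j=1}^b,\tag{11}$$

where, with both integrals over the circle of radius $\rho$,

$$Y_{ij}=\oint\!\!\oint v_i(\lambda)^T(z-X(\lambda))^{-1}\,\Gamma(\lambda,\mu)\,(w-X(\mu))^{-1}u_j(\mu)\,\frac{d\lambda\,d\mu}{(2\pi \mathrm i)^2}.$$

Let $\chi(z,\lambda)=\det(z-X(\lambda))$. A common factor of $\chi(z,\lambda)$ and $\chi(w,\lambda)$ in $\mathbb C[z,w,\lambda]$ depends only on $\lambda$. It is then constant, because $\chi$ is monic in $z$. By Gauss's lemma, the two polynomials are coprime in $\mathbb C(z,w)[\lambda]$.

Clear denominators in a Bézout identity, and use that $\mu-\lambda$ divides $\chi(w,\mu)-\chi(w,\lambda)$. This gives

$$R_1(z,w)=\alpha\,\chi(z,\lambda)+\beta\,\chi(w,\mu)+\eta\,(\mu-\lambda),$$

with $0\ne R_1\in\mathbb C[z,w]$ and $\alpha,\beta,\eta\in\mathbb C[z,w,\lambda,\mu]$.

Inserting this identity under the integral splits $R_1Y_{ij}$ into three terms.

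- By Cramer's rule, the first is a polynomial in $z$ of bounded degree.
- Likewise, the second is a polynomial in $w$ of bounded degree.
- In the third, $(\mu-\lambda)\Gamma(\lambda,\mu)=\gamma(\lambda)\gamma(\mu)^{-1}-I$. After expanding $\eta$ in monomials, the integrals separate into a bounded number of products $\phi(z)\psi(w)$.

Thus $R_1Y_{ij}$ has bounded rank. Rank is subadditive and submultiplicative, so (11) proves the case $t=0$, with $R=R_1^b$ and a bound $M$ independent of $\gamma$.

*General $t$.* Fix $L$, let $t\in\mathbb C^L$ be small, and put $g_t=e^{-\xi(t,X)}$. The loop $\gamma^{-1}g_t\gamma$ is close to $I$ in the Wiener algebra, so it has a canonical Birkhoff factorization. Hence $g_t\gamma=\gamma_t\gamma_+$, where $\gamma_t\in\mathcal G_k$ and $\gamma_+$ are holomorphic and invertible on $|\lambda|\ge\rho$ and $|\lambda|\le\rho$ respectively. It follows that

$$(g_{t'}g_t\gamma)_{++}=(g_{t'}\gamma_t)_{++}\,(\gamma_t)_{++}^{-1}\,(g_t\gamma)_{++}.$$

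By (4) and multiplicativity of Fredholm determinants,

$$\tau^{X,\gamma}(t+t')=\tau^{X,\gamma}(t)\,\tau^{X,\gamma_t}(t').$$

The first case, applied to $\gamma_t$, shows that every minor of order $M+1$ of the coefficient matrix of (10) vanishes for small $t\in\mathbb C^L$. Since $L$ is arbitrary, these minors vanish in $\mathbb C[[t]]$. ∎

### 4.2 Separating the variables

**Proposition 6.** Let $\tau_W$ be a KP tau function. Suppose that $R(z,w)E(z,w)$ has finite rank over $\mathbb F$ for some $0\ne R\in\mathbb C[z,w]$. Then $d_f(W)<\infty$ for some $f\in V$ that is algebraic over $\mathbb C(z)$ and has a pole at $\infty$.

*Proof.* Put $\mathbb V_z=\mathbb F((z^{-1}))$ and $\mathcal S=\mathbb F[[z^{-1},w^{-1}]][z,w]$. The elements of finite rank in $\mathcal S$ form the subring $\mathbb V_z\otimes_{\mathbb F}\mathbb V_w$. The kernel $E$ lies in $\mathcal S[(w-z)^{-1}]$, which embeds in $\mathbb V_z((w^{-1}))$.

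*Step 1: a minimal denominator.* The set

$$\mathcal I=\{S\in\mathbb V_w[z]:\ SE\in\mathbb V_z\otimes\mathbb V_w\}$$

is an ideal of the principal ideal domain $\mathbb V_w[z]$, and it contains $R$. Let

$$R_0=\sum_{i=0}^sq_i(w)z^i,\qquad q_s=1,$$

be its monic generator.

By Puiseux's theorem, $R$ splits into linear factors in $z$ over some field $\mathbb C((w^{-1/a}))$. By unique factorization over $\mathbb F((w^{-1/a}))$, the divisor $R_0$ is a product of some of these monic factors. Hence each $q_i$ lies in $\mathbb C((w^{-1}))$ and is algebraic over $\mathbb C(w)$. In particular, $R_0$ is independent of $t$.

The series $(w-z)E$ equals $1$ on the diagonal, and $R_0E\in\mathcal S$. Therefore $R_0(w,w)=0$, so some $q_i$ is nonconstant.

*Step 2: the KP flows.* Put $\mathcal K=R_0E$. Choose finite-dimensional $\mathbb F$-subspaces $U\subset\mathbb V_z$ and $U'\subset\mathbb V_w$ with $\mathcal K\in U\otimes U'$. Multiply (2) by $R_0$ and expand in $y^{-1}$:

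$$\sum_{i=0}^s\big(z^iE(z,y)\big)\big(q_i(w)E(y,w)\big)=\nabla_y\mathcal K+\frac{\mathcal K}{y-z}-\frac{\mathcal K}{y-w}.\tag{12}$$

Here $E(z,y)\in\mathbb V_z((y^{-1}))$ and $E(y,w)\in\mathbb V_w((y^{-1}))$. Thus (12) is an identity in $(\mathbb V_z\otimes\mathbb V_w)((y^{-1}))$.

Every $y$-coefficient on the right lies in

$$U\otimes\mathbb V_w+\mathbb V_z\otimes U'.$$

For the first term this is the Leibniz rule. The coefficients of the other two terms are $z^j\mathcal K$ and $-w^j\mathcal K$.

Let $\varphi:\mathbb V_w\to\mathbb F$ be any $\mathbb F$-linear functional vanishing on $U'$. Applying it to each $y$-coefficient, define

$$c_i(y)=\varphi\big(q_i(w)E(y,w)\big)\in\mathbb V_y.$$

Applying $1\otimes\varphi$ to (12) gives

$$\Big(\sum_{i=0}^sc_i(y)z^i\Big)E(z,y)\in U((y^{-1}))=U\otimes\mathbb V_y,$$

where the last equality holds because $U$ is finite-dimensional.

*Step 3: minimality.* We have shown that $\sum_ic_i(w)z^i\in\mathcal I$. Its degree in $z$ is at most $s$, so it equals $c_sR_0$. Hence $c_i=q_ic_s$, that is,

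$$\varphi\big((q_i(w)-q_i(y))E(y,w)\big)=0.$$

This holds for every $\varphi$ vanishing on $U'$. All $y$-coefficients of $(q_i(w)-q_i(y))E(y,w)$ therefore lie in $U'$.

The divided difference $(q_i(w)-q_i(z))/(w-z)$ lies in $\mathbb C[[z^{-1},w^{-1}]][z,w]$. So $(q_i(w)-q_i(z))E(z,w)$ is an element of $\mathcal S$ with coefficients in $\mathbb C[[t]]$ and rank at most $\dim U'$. Setting $t=0$ in its minors shows that $(q_i(w)-q_i(z))E_W$ has finite rank over $\mathbb C$.

Choose a nonconstant $q=q_i$. If $q$ has a pole at $\infty$, put $f=q$. Otherwise put $f=1/(q-q(\infty))$, so that

$$f(w)-f(z)=-f(z)f(w)\,(q(w)-q(z)).$$

In either case $(f(w)-f(z))E_W$ has finite rank, and Lemma 1 gives $d_f(W)<\infty$. ∎

*Proof of Theorem B.* Since $\tau^{X,\gamma}(0)=1$, we have $\tau^{X,\gamma}=\tau_W$ for a point $W$. It is analytic by (1) and (11). Proposition 5 gives the hypothesis of Proposition 6 for the polynomial $(w-z)R$. Lemma 1 completes the proof. ∎

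### 4.3 Proof of the Corollary

The projection $\Pi$ does not depend on the local parameter, so neither does its kernel $E_W(z,w)\,dw$. For a local parameter $\zeta$, the difference

$$\frac{\zeta'(w)}{\zeta(w)-\zeta(z)}-\frac1{w-z}=\partial_w\log\frac{\zeta(w)-\zeta(z)}{w-z}$$

is holomorphic near $(\infty,\infty)$. By (1), analyticity of $W$ is independent of the parameter.

Theorem A now shows that condition 2 implies condition 1. Conversely, Theorem B gives an algebraic, hence convergent, $f$ with $d_f(W)<\infty$. If its pole has order $n$, then condition 2 holds in the parameter $f^{1/n}$.

For the last assertion, suppose $d_f(W)<\infty$ for some $f\in V$ with a pole of order $n\geq1$. By Lemma 1,

$$(f(w)-f(z))A(z,w)=\sum_{i=1}^{k}\phi_i(z)\psi_i(w)-\frac{f(w)-f(z)}{w-z}$$

for some finite $k$. The top homogeneous part of $f(w)-f(z)$ is a nonzero multiple of $w^n-z^n$, so we can solve for $A$ one total degree at a time. The coefficients of $z^{-i-1}w^{-j-1}$ with $i+j\le D$ then lie in a field generated over $\mathbb Q$ by $O(D)$ coefficients of $f,\phi_i,\psi_i$. There are $\binom{D+2}2$ such coefficients of $A$, so they are algebraically dependent for large $D$. ∎

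## 5. Proof of Theorem C

**(a)** Sufficiency follows from Lemmas 2 and 3 with $B=\Gamma p_N$.

For necessity, a constant $X$ already has the required form. So let $X=\sum_{j\le p}X_j\lambda^j$ with $p\ge1$ and $X_p\ne0$. Take

$$N=\min(p,2),\qquad \gamma=I+\varepsilon^{-1}X_p^*\lambda^{-p},$$

and evaluate at the times $(\varepsilon t_1,\varepsilon^2t_2,\varepsilon^3t_3,0,\dots)$. Then $e^{-\xi}=I-\varepsilon t_1X+O(\varepsilon^2)$. For $0\le i,j<N$ we have $i-j+p\ge1$. Hence, as $\varepsilon\to0$, the Toeplitz matrix tends to

$$\big(\delta_{ij}I-t_1X_{i-j+p}X_p^*\big)_{0\le i,j<N},$$

which is block triangular. The rescaled tau functions therefore converge locally uniformly to

$$P(t_1)=\det(I-t_1X_pX_p^*)^N.$$

This polynomial has degree $D=N\operatorname{rank}X_p\geq1$.

The Hirota equation $(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0$ is preserved by this scaling and by locally uniform limits. Thus

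$$PP''''-4P'P'''+3(P'')^2=0.$$

If $c$ is the leading coefficient of $P$, the coefficient of $t_1^{2D-4}$ on the left is $6D(D-1)c^2$. Hence $D=1$, which forces $p=1$ and $\operatorname{rank}X_1=1$.

**(b)** For $X=\Lambda_n\oplus0_m$ we have $\pi_+z^{nj+i}=\lambda^je_{i+1}$ for $0\le i<n$. By (7), replacing $\Gamma$ by $\Gamma p_N$ keeps $Az^j$ for $j<nN$ and replaces it by $0$ for $j\ge nN$. Thus $\tau_N^{X,\gamma}=\tau_{W_N}$, where

$$W_N=U_N\oplus Z,\qquad Z=z^{nN}\mathbb C[z].\tag{13}$$

Since $zZ\subset Z$, we have $d_z(W_N)\le\dim U_N=nN$.

The space $U_N+z^nU_N$ is obtained from $U_N+z^nU_{N-1}$ by adding $n$ vectors of degrees $nN,\dots,nN+n-1$. Its dimension is therefore $nN+\delta_N+n$. Counting dimensions modulo $Z$ gives

$$d_{z^n}(W_N)=n+\delta_N-\kappa_N.$$

By degree, $(U_N+z^nU_{N-1})\cap W=U_N$. Hence

$$\delta_N=\dim\,(W+z^nU_{N-1})/W.\tag{14}$$

So $\delta_N\le d$, with equality for large $N$.

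If $W\cap\mathbb C[z]$ is finite-dimensional, then so is $(W+z^nW)\cap\mathbb C[z]$. For large $N$ the latter space contains no nonzero multiple of $z^{nN}$, so $\kappa_N=0$. Lemma 1 now gives the assertions about orders.

For attainment, let $W^0$ be the graph of the map with $Az^j=z^{-(j+1)(n+1)}$ for $j<m$ and $Az^j=0$ for $j\geq m$. For $j<m$, the vector $z^n(z^j+Az^j)$ has negative part $z^{-j(n+1)-1}$. These monomials are distinct and occur in no element of $W^0$. Thus $d_{z^n}(W^0)=m$.

The point $W=e^{1/z}W^0$ has the same defect. It is analytic, since $E_W=e^{1/z-1/w}E_{W^0}$. It contains no nonzero polynomial, since $W^0$ consists of Laurent polynomials. Theorem A supplies a symbol for $W$, and the order is $n+m$ for large $N$.

**(c)** Necessity follows from (13) and (14), because $U_j(W_N)=U_j(W)$ for $j\le N$.

For sufficiency, put $M=n(N-1)$ and $U_j=U_j(W')$. Let $w_j=z^j+O(z^{-1})$ be the standard basis of $W'$, and define

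$$W''=\bigoplus_{i=0}^{n-1}\mathbb C[z^n]\,w_{M+i},\qquad W=U_{N-1}\oplus W''.$$

The space $W$ has a basis with one element of each nonnegative degree, so it is a point. It satisfies $U_N(W)=U_N$, hence $W_N=W'$. Since $z^nW''\subset W''$, formula (14) gives $d_{z^n}(W)=\delta_N(W')\le m$.

It remains to check that $W$ is analytic. There is $\gamma'\in\mathcal G_n$ with

$$z^{-M}w_{M+i}=(1,z,\dots,z^{n-1})\,\gamma'(z^n)\,e_{i+1}.$$

So $z^{-M}W''$ is the analytic point attached to $(\Lambda_n,\gamma')$ by (7). The projection $\Pi''$ onto $W''$ along $z^MV_-$ is therefore bounded on large circles. So is

$$\Pi_W=\Pi''+\Pi_{W'}(1-\Pi'').$$

Thus $W$ is analytic. Theorem A and (13) finish the proof. ∎

## 6. Arbitrary matrix flows

Let $\mathcal W\subset L^2(S^1,\mathbb C^n)$ be the graph of a bounded operator $B:H_+\to H_-$. Its Sato–Segal–Wilson tau function is $g\mapsto\Theta(g,B)$, where $g$ ranges over the $n\times n$ loops holomorphic and invertible near the closed unit disc. Cafasso and Wu represent it by Toeplitz determinants when $\lambda\mathcal W\subset\mathcal W$.

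**Theorem D.** For $m\geq0$, the following are equivalent:

1. $\dim(\mathcal W+\lambda\mathcal W)/\mathcal W\le m$.
2. There is $\gamma\in\mathcal G_{n+m}$, holomorphic and invertible on $|\lambda|>1$, such that for every $g$,
$$\Theta(g,B)=\lim_{N\to\infty}\det g(0)^{-N}\det T_N\big((g\oplus I_m)\gamma\big).$$

The Laurent coefficients are taken in an annulus $1<|\lambda|<1+\varepsilon$.

*Proof.* For each $g$, work on a circle of radius slightly larger than $1$. This does not change $\Theta(g,B)$, which is the limit of principal minors in the monomial basis. By Lemma 2, the limit in condition 2 is

$$\Theta(g\oplus I_m,\Gamma)=\Theta(g,\Gamma_{11}),$$

where $\Gamma_{11}$ is the upper left $n\times n$ block of $\Gamma$.

The function $\Theta(\cdot,B)$ determines $B$. Indeed, Lemma 3 with $X=\lambda uv^T$ and $v^Tu=1$ recovers $v^TB(z,w)u$, and these matrices $uv^T$ span all $n\times n$ matrices. By (3), the identity in condition 2 is therefore equivalent to

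$$K(\lambda,\mu):=I+(\mu-\lambda)B(\lambda,\mu)=\big[\gamma(\lambda)\gamma(\mu)^{-1}\big]_{11}.\tag{15}$$

The kernel $K$ is holomorphic for $1<|\lambda|,|\mu|\le\infty$, and $K(\lambda,\lambda)=I$. If (15) holds, then $\operatorname{rank}K\le n+m$. Conversely, if $\operatorname{rank}K\le n+m$, factor $K=F(\lambda)G(\mu)$ with inner dimension $n+m$ and apply Lemma 4. Then $\gamma=h\,h(\infty)^{-1}$ satisfies (15).

Finally, $K$ is the kernel of $[\Pi,\lambda]$, where $\Pi=(1+B)p_+$ projects onto $\mathcal W$ along $H_-$. The block decomposition used in Lemma 1 gives

$$\operatorname{rank}K=n+\dim(\mathcal W+\lambda\mathcal W)/\mathcal W.$$

This proves the equivalence. ∎
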